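\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{clm}{Claim}

\begin{document}
\title{A short proof of the characterization of\\ indicated degree-choosable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the indicated list colouring game on a graph $G$, Ann selects the vertices one at a time, and Ben colours each of them properly from its list. The graph is indicated degree-choosable if Ann can get all of $G$ coloured whenever each vertex $v$ has at least $d_G(v)$ colours in its list. Gu, Jiang, Zhou, Zhu and Zhu characterized the connected graphs without this property as the expanded Gallai-trees. This paper gives a short self-contained proof of their characterization, and supplies a condition missing from its printed statement: the graph must contain no induced double chorded cycle. The proof adds lists modulo $2$, and replaces the original ear induction and its case analysis by an extremal choice of a clique-cut. It also yields, with no change of statement, their theorem that three operations generate all degree-list assignments on which Ben wins.
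\end{abstract}

\section{Introduction}

Assume $G$ is a finite simple graph, and each vertex $v$ is given a finite set $L(v)$ of colours. A proper colouring that takes the colour of each $v$ from $L(v)$ is an {\em $L$-colouring}. We call $L$ a {\em degree-list assignment} if $|L(v)|\ge d_G(v)$ for all $v$, and {\em tight} if equality always holds. By a theorem of Borodin \cite{Borodin} and Erd\H{o}s, Rubin and Taylor \cite{ERT}, the connected graphs that cannot be coloured from some degree-list assignment are the {\em Gallai-trees}, whose blocks are complete graphs and odd cycles.

This paper concerns the analogue of that theorem for the {\em indicated $L$-colouring game}. A colour of $L(v)$ is {\em available} at $v$ if no neighbour of $v$ has received it. In each round Ann selects an uncoloured vertex, and Ben must give it an available colour. Ben wins as soon as some uncoloured vertex has no available colour, and Ann wins if the colouring is completed. The game with identical lists is due to Grytczuk, and its study began with Grzesik \cite{Grzesik}. See \cite{GJZZZ} for the history of the list version.

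\begin{definition}
A pair $(G,L)$ is {\em infeasible} if $G$ is connected, $L$ is a degree-list assignment of $G$, and Ann has no winning strategy. A connected graph is {\em indicated degree-choosable} if it belongs to no infeasible pair.
\end{definition}

Gu, Jiang, Zhou, Zhu and Zhu \cite{GJZZZ} described these graphs using the notions below. We identify an induced subgraph with its vertex set. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N_H(X)=N(X)\cap H$. Two vertices are {\em adjacent twins} if their closed neighbourhoods are equal. A {\em hole} is an induced cycle of length at least $4$.

\begin{definition}
A {\em blow-up} of a graph replaces each vertex by a nonempty clique, called a {\em bag}, and each edge by all edges between the two bags. A {\em clique-cut} of a connected graph $G$ is a clique whose deletion disconnects $G$. An {\em expanded block} of $G$ is an induced subgraph that is maximal subject to being connected and having no clique-cut.
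\end{definition}

\begin{definition}\label{def-egt}
Assume an expanded block $H$ of $G$ is a blow-up of an odd hole. A union $K$ of two consecutive bags is a {\em root clique} of $H$ if at least two components $D$ of $G-K$ have $N(D)=K$. A connected graph is an {\em expanded Gallai-tree} if each of its non-complete expanded blocks is a blow-up of an odd hole with at most one root clique.
\end{definition}

\begin{definition}
A {\em double chorded cycle} consists of a cycle and two chords that do not cross. The chords may share an end.
\end{definition}

\begin{definition}\label{def-op}
To {\em duplicate} a vertex $v$ is to add an adjacent twin $v'$ of $v$. To {\em triple} a vertex $v$ with exactly two neighbours $a,b$ is to replace the path $avb$ by a path $av_1v_2v_3b$. A {\em vertex sum} is the union of two graphs with exactly one common vertex. A graph is {\em constructible} if it can be built from copies of $K_1$ by these operations.
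\end{definition}

\begin{theorem}\label{thm-main}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item[(1)] $G$ is not indicated degree-choosable.
\item[(2)] $G$ is an expanded Gallai-tree with no induced double chorded cycle.
\item[(3)] $G$ is constructible.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is \cite[Corollary 5]{GJZZZ}. The equivalence of (1) and (2) is the main theorem \cite[Theorem 1]{GJZZZ}, with two necessary repairs to the arXiv text.

First, that text does not exclude double chorded cycles in (2), and without this condition (2) does not imply (1). Consider the {\em gem}, a path on four vertices together with a vertex adjacent to all four. Its expanded blocks are triangles, so it is an expanded Gallai-tree. But it is a double chorded cycle, so it is indicated degree-choosable by Lemma \ref{lem-dcc} below, or by \cite[Lemma 14]{GJZZZ}. The step of \cite{GJZZZ} that fails is the assertion that an expanded Gallai-tree with no adjacent twins and no three consecutive vertices of degree $2$ has a cut-vertex.

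Second, the wording in \cite{GJZZZ} allows the two components in Definition \ref{def-egt} to be chosen separately for each vertex of $K$. A $5$-cycle with a pendant edge at each vertex would then have five root cliques, although it is a Gallai-tree and satisfies (1). Since \cite{GJZZZ} counts all Gallai-trees as expanded Gallai-trees, we take Definition \ref{def-egt} to be the intended reading.

The only earlier proof we know is that of \cite{GJZZZ}. It first shows that the list versions of the three operations generate all infeasible pairs. For this it excludes four families of induced subgraphs, proves a refinement of Whitney's ear decomposition, and analyses how a deleted ear or vertex can attach near a pair of ``pseudo-twins''. Here a count modulo $2$ disposes of even holes and double chorded cycles without cases, and the expanded blocks are then determined directly. One lemma on clique-cuts, Lemma \ref{lem-reduce}, replaces the ear induction and involves no lists. The description of all infeasible pairs is not needed for Theorem \ref{thm-main}, and we deduce it afterwards as Theorem \ref{thm-pairs}.

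The count and Lemma \ref{lem-reduce} are the new ingredients. The others are proved here as well, but are borrowed as follows. Lemmas \ref{lem-basic} and \ref{lem-op}, and the conclusions about cycles and double chorded cycles, are essentially in \cite{GJZZZ}. Lemmas \ref{lem-isolated} and \ref{lem-hole}(a) adapt its arguments for theta-plus graphs and near odd-wheels, and Section 6 follows its use of an end-block. The method of Lemmas \ref{lem-hole}(b) and \ref{lem-block}, examining shortest paths attached to a hole or to its blow-up, is standard in clique-cut decomposition. The closest results are those of Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c \cite{CCKV} and of Boncompagni, Penev and Vu\v{s}kovi\'c \cite{BPV}.

\section{Some basic properties of infeasible pairs}

If $\phi$ is an $L$-colouring of $G[X]$, let $L^\phi(v)$ be the set of colours available at $v\notin X$. If $L$ is a degree-list assignment of $G$, then $L^\phi$ is one of $G-X$. We add sets of colours modulo $2$: thus $A+B$ is the symmetric difference, and a colour $c$ is identified with $\{c\}$. Put
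\[
\sigma(H,L)=\sum_{v\in H}L(v).
\]

Assume $H$ is a nonempty connected induced subgraph of a connected graph $G$. An ordering $x_1,\dots,x_k$ of $G-H$ is {\em admissible} if $G-\{x_1,\dots,x_i\}$ is connected for every $i$. Ordering by non-increasing distance from $H$ is always admissible.

\begin{lem}\label{lem-basic}
Assume $(G,L)$ is infeasible. Then $L$ is tight. Moreover, for each $H$ as above and each admissible ordering of $G-H$, there is an $L$-colouring $\phi$ of $G-H$ such that:
\begin{enumerate}
\item[(a)] $(H,L^\phi)$ is infeasible;
\item[(b)] $\phi(x_i)\in L(x_j)$ whenever $i<j$ and $x_ix_j$ is an edge;
\item[(c)] $L^\phi(v)=L(v)+\sum_{x\in N(v)-H}\phi(x)$ for each $v\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
If $|L(v)|>d_G(v)$, Ann wins by following an admissible ordering of $G-v$ and selecting $v$ last, since every other vertex has an uncoloured neighbour at its turn. So $L$ is tight.

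Now let Ann select $x_1,\dots,x_k$, and let Ben answer each time so that she still has no winning strategy. The uncoloured graph stays connected, so each position is an infeasible pair, and hence is tight. Thus every move deletes its colour from the current list of every uncoloured neighbour. This gives (b) and (c).
\end{proof}

We call such a $\phi$ a {\em reduction to $H$}. When no ordering is mentioned, any admissible one will do.

\begin{lem}\label{lem-parity}
Assume $(G,L)$ is infeasible.
\begin{enumerate}
\item[(a)] If $G$ is a path, then $\sigma(G,L)=\emptyset$.
\item[(b)] If $G$ is a cycle, then $L(v)=\sigma(G,L)$ for every vertex $v$, and $G$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $G=K_1$, its list is empty. Otherwise an end $x$ has a list $\{c\}$. A reduction to $G-x$ changes the sum by $c+c=\emptyset$, and we use induction.

(b) For a reduction $\phi$ to the path $G-v$, part (a) gives
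\[
\emptyset=\sigma(G-v,L^\phi)=\sigma(G,L)+L(v)+\phi(v)+\phi(v).
\]
So every list equals $\sigma(G,L)$. As this set is nonempty, the number of lists is odd.
\end{proof}

\begin{cor}\label{cor-equal}
Assume $(G,L)$ is infeasible. Then each induced cycle is odd, and those of its vertices that have degree $2$ in $G$ have equal lists. Adjacent twins also have equal lists.
\end{cor}
\begin{proof}
Reduce to the cycle, or to the edge joining the twins, and apply Lemmas \ref{lem-parity} and \ref{lem-basic}(c).
\end{proof}

\section{Three operations on pairs}

\begin{definition}
The operations of Definition \ref{def-op} act on pairs $(G,L)$ as follows.
\begin{enumerate}
\item To duplicate $v$, choose a colour $c$ that is in no list of $N[v]$, add $c$ to all these lists, and give $v'$ the new list of $v$.
\item To triple $v$, give each of $v_1,v_2,v_3$ the list of $v$.
\item In a vertex sum of $(G_1,L_1)$ and $(G_2,L_2)$ at $v$, the lists $L_1(v)$ and $L_2(v)$ must be disjoint, and $v$ receives their union.
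\end{enumerate}
Other lists are unchanged. A pair is {\em constructible} if it can be built by these operations from copies of $K_1$ with the empty list.
\end{definition}

\begin{lem}\label{lem-op}
Every constructible pair is infeasible.
\end{lem}
\begin{proof}
This holds for $K_1$ with the empty list. The operations preserve connectedness and tightness, so it suffices to transfer Ben's winning strategies.

{\em Duplicating.} Ben gives $c$ to whichever of $v,v'$ is selected first. He lets the other play the role of $v$ in an imagined game on $(G,L)$, and copies his answers from that game. These moves are legal by the choice of $c$. Eventually some vertex $x$ has no available colour in the imagined game, and by tightness all its neighbours there are coloured. If $x\ne v$, then $x$ has no available colour in the real game either, because $c$ has been used if $x\in N(v)$. If $x=v$, then $v$ and $v'$ can take no colour but $c$, so they cannot both be coloured.

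{\em Tripling.} As $|L(v)|=2$, the colour of one $v_i$ determines those of the other two, and $v_1,v_3$ must agree. Ben treats the first selection of a $v_i$ as the selection of $v$ in an imagined game on $(G,L)$. If his answer there is $c$, he uses $c$ on $v_1,v_3$ and the other colour on $v_2$, whenever these are selected. Elsewhere he copies his answers. Eventually the imagined colouring cannot be completed, and then neither can the real one.

{\em Vertex sum.} Note that Ben wins on a disconnected graph exactly when he wins on some component. We use induction on the order of the sum $G$, and may assume that neither $G_i$ is $K_1$. By symmetry, Ann first selects some $x\in G_1$. Ben answers with a colour $c$ that wins in $(G_1,L_1)$, so some component $F$ of $G_1-x$ is infeasible with its remaining lists. If $v\notin F$, then $F$ is a component of $G-x$ with the same lists. If $v\in F$, then tightness gives $c\in L_1(v)$ whenever $x$ is adjacent to $v$, so all of $L_2(v)$ is still available at $v$. The component $F\cup G_2$ of $G-x$ is then a smaller vertex sum of infeasible pairs. In both cases Ben wins.
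\end{proof}

\section{Some forbidden configurations}

An {\em ear} on an edge $uv$ is a path $P$ in $G-\{u,v\}$, possibly a single vertex, which together with $u$ and $v$ induces a cycle. If a connected subgraph avoids $u,v$ and contains a neighbour of each, then a shortest path in it from $N(u)$ to $N(v)$ is an ear on $uv$. A double chorded cycle is the same thing as a chordless cycle with two disjoint ears added on two distinct edges, and no further edges.

\begin{lem}\label{lem-dcc}
If $(G,L)$ is infeasible, then $G$ has no induced double chorded cycle.
\end{lem}
\begin{proof}
Otherwise, by Lemma \ref{lem-basic}, we may assume that $G$ consists of a cycle $C$, an ear $P$ on $aa'$ and an ear $Q$ on $bb'$. Choose the names so that deleting these two edges from $C$ leaves an $a$--$b$ path $R$ and an $a'$--$b'$ path $R'$, one of which may be a single vertex. By Corollary \ref{cor-equal}, $P$ has an odd number of vertices, all with the same list $A$ of size $2$. So the ends of $P$ agree in every $L$-colouring of $P$. The same holds for $Q$, with a list $B$.

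Let $\phi$ be a reduction to $R'$ in the following admissible order: first $R$ from $a$ to $b$, then $P$ starting next to $a$, then $Q$ starting next to $b$. By Lemma \ref{lem-basic}(b), $\phi(a)\in A$, so the ends of $P$ receive the other colour of $A$. Hence the colours of $a$ and of the neighbour of $a'$ in $P$ add up to $A$. Likewise the colours of $b$ and of the neighbour of $b'$ in $Q$ add up to $B$. This accounts for all four edges leaving $R'$, so Lemmas \ref{lem-basic}(c) and \ref{lem-parity}(a) give
\[
\sigma(R',L)=A+B.
\]
By symmetry $\sigma(R,L)=A+B$, and so $\sigma(C,L)=\emptyset$.

Now let $\psi$ be a reduction to $C$. Each ear removes one and the same colour from two lists on $C$. Thus $\sigma(C,L^\psi)=\sigma(C,L)=\emptyset$, contrary to Lemma \ref{lem-parity}(b).
\end{proof}

\begin{lem}\label{lem-isolated}
Assume $(G,L)$ is infeasible, $C$ is a hole, and $P$ is a path in $G-C$ with $|N_C(P)|\ge2$. Then each vertex of $N_C(P)$ has a neighbour in $N_C(P)$.
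\end{lem}
\begin{proof}
We may assume $V(G)=V(C)\cup V(P)$. If the conclusion fails for $u$, then its neighbours $x,y$ on $C$ have degree $2$, so $L(x)=L(y)$ by Corollary \ref{cor-equal}. Since $P$ has a neighbour in $C-\{u,y\}$, the graph $G-\{u,y\}$ is connected. A shortest path in it from $x$ to $N_P(u)$ forms with $u$ an induced cycle $C'$ avoiding $y$. For a reduction $\phi$ to $C'$, Lemma \ref{lem-parity}(b) gives $L^\phi(u)=L^\phi(x)=L(x)=L(y)$. So $\phi(y)$ is available at $u$, a contradiction.
\end{proof}

\begin{lem}\label{lem-hole}
Assume $(G,L)$ is infeasible and $C$ is a hole.
\begin{enumerate}
\item[(a)] Each vertex $p\notin C$ has at most three neighbours on $C$, and they are consecutive.
\item[(b)] If $D$ is a connected induced subgraph of $G-C$ and $N_C(D)$ is not a clique, then some vertex of $D$ has three neighbours on $C$.
\end{enumerate}
\end{lem}
\begin{proof}
By Corollary \ref{cor-equal}, $C$ is odd, so $|C|\ge5$.

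(a) If $p$ has at least four neighbours on $C$, take a shortest subpath of $C$ containing four of them. It misses a vertex of $C$, so together with $p$ it induces a double chorded cycle, contrary to Lemma \ref{lem-dcc}. Two or three neighbours are consecutive by Lemma \ref{lem-isolated}.

(b) Let $P=p_1\dots p_k$ be a shortest path in $D$ such that $N_C(P)$ contains two nonadjacent vertices, say $x$ and $z$. If $k=1$, we are done by (a). Assume $k\ge2$. By minimality, $P$ is induced, $N_C(P-p_k)$ and $N_C(P-p_1)$ are cliques, and we may assume $N_P(x)=\{p_1\}$ and $N_P(z)=\{p_k\}$. The two cliques cover $N_C(P)$, so $|N_C(P)|\le4$.

If $|N_C(P)|=4$, the two cliques are disjoint edges, and so no interior vertex of $P$ has a neighbour on $C$. Deleting these edges from $C$ leaves two paths of different parities, each forming an induced cycle with $P$. One of these cycles is even, contrary to Corollary \ref{cor-equal}.

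Otherwise, by Lemma \ref{lem-isolated}, $N_C(P)$ consists of three consecutive vertices $x,y,z$. Then $P$ and $C-y$ form a hole on which the neighbours $x,z$ of $y$ are at distance at least $3$. This contradicts (a).
\end{proof}

\section{Expanded Gallai-trees}

In a blow-up of a hole, choosing one vertex from each bag gives a hole, which we call a {\em transversal}.

\begin{lem}\label{lem-block}
If $(G,L)$ is infeasible and $G$ has no clique-cut, then $G$ is complete or a blow-up of an odd hole.
\end{lem}
\begin{proof}
Assume $G$ is not complete. Then $G$ has a hole, by Dirac's argument \cite{Dirac}: a minimal vertex cut contains two nonadjacent vertices, and shortest paths joining them through two different components form a hole. This hole is odd. Let $H$ be a maximal induced subgraph that is a blow-up of an odd hole, with bags $X_1,\dots,X_n$ in cyclic order.

Assume $G-H$ has a component $D$. As $G$ has no clique-cut, $N(D)$ contains two nonadjacent vertices. Take a transversal $v_1\dots v_n$ through them, with $v_i\in X_i$. By Lemma \ref{lem-hole}, we may assume that the neighbours of some $p\in D$ on this hole are exactly $v_1,v_2,v_3$.

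Let $x\in X_i-\{v_i\}$, and apply Lemma \ref{lem-hole}(a) to the transversal with $x$ in place of $v_i$. It shows that $p$ is adjacent to $x$ if $i=2$, and is not if $i\ge4$. If $i=1$, then $p$ is adjacent to $x$, for otherwise $v_1$ and the path $v_nxv_2p$ induce a gem, contrary to Lemma \ref{lem-dcc}. The case $i=3$ is symmetric. So $p$ can be added to $X_2$, contrary to the choice of $H$. Hence $G=H$.
\end{proof}

We now work with two properties of a graph, both inherited by induced subgraphs:
\begin{enumerate}
\item[(A)] Every connected induced subgraph with no clique-cut is complete or a blow-up of an odd hole.
\item[(B)] There is no induced double chorded cycle.
\end{enumerate}
An odd hole is {\em pendant} if all its vertices, except possibly two adjacent ones, have degree $2$ in $G$.

\begin{lem}\label{lem-reduce}
Assume $G$ is connected, has at least two vertices, and satisfies (A) and (B). Then $G$ has a cut-vertex, a pair of adjacent twins, or a pendant hole.
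\end{lem}
\begin{proof}
Assume $G$ has no cut-vertex and no adjacent twins. If $G$ has no clique-cut, then by (A) it is an odd hole, and we are done. So assume it has one, and call an inclusion-minimal clique-cut a {\em minimal cut}. If $S$ is a minimal cut, then $|S|\ge2$, and $N(D)=S$ for every component $D$ of $G-S$. Hence every component contains an ear on every edge of $S$.

\begin{clm}\label{clm-1}
If $S$ is a minimal cut, $u,v\in S$, and $D$ is a component of $G-S$, then $N_D(u)$ and $N_D(v)$ are equal or disjoint.
\end{clm}
\begin{proof}
Otherwise, let $p_0\dots p_k$ be a shortest path in $D$ from a vertex adjacent to both of $u,v$ to a vertex adjacent to exactly one of them, say $u$. Its interior vertices are adjacent to neither. The triangle $uvp_0$, the ear $p_1\dots p_k$ on $up_0$, and an ear on $uv$ in another component contradict (B).
\end{proof}

Call a component of $G-S$ {\em sparse} if none of its vertices has two neighbours in $S$.

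\begin{clm}\label{clm-2}
For every minimal cut $S$, some component of $G-S$ is sparse.
\end{clm}
\begin{proof}
No two vertices of $S$ are twins. So by Claim \ref{clm-1}, for any two of them some component contains no common neighbour. Let $D$ be such a component for some pair. Then no vertex of $D$ is adjacent to all of $S$. If $D$ is not sparse, some $w\in D$ has two neighbours $x,y$ and a non-neighbour $z$ in $S$. Let $E$ be a component with no common neighbour of $x$ and $y$; then $E\neq D$. Let $P$ be a shortest path in $E$ from $N(z)$ to $N(x)\cup N(y)$. Only one of $x,y$, say $x$, has a neighbour on $P$. The triangle $xyz$, the ear $w$ on $xy$, and the ear $P$ on $xz$ contradict (B).
\end{proof}

Choose a minimal cut $S$ and a sparse component $D$ of $G-S$ with $|D|$ as small as possible. Let $u,v\in S$ be distinct. An ear on $uv$ in $D$ has at least two vertices, so it forms a hole with $u,v$. Let $H$ be an expanded block containing this hole. By (A), $H$ is a blow-up of an odd hole, and we may number its bags $X_1,\dots,X_n$ cyclically so that $u\in X_1$ and $v\in X_2$.

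As $H$ has no clique-cut, $H-S$ is connected and so lies in $D$. The vertices of $H$ in $N[u]\cap N[v]$ are those of $X_1\cup X_2$. Since $S$ is a clique and $D$ is sparse, it follows that $H\cap S=X_1\cup X_2$. Now $X_n$ and $X_3$ lie in $D$, so sparseness gives $X_1=\{u\}$ and $X_2=\{v\}$.

\begin{clm}\label{clm-3}
No vertex of $H-\{u,v\}$ has a neighbour outside $H$.
\end{clm}
\begin{proof}
Assume $w\in H-\{u,v\}$ has a neighbour in a component $F$ of $G-H$. We first check the standard fact that $N(F)$ is a clique. If not, some induced path $P$ with interior in $F$ joins two nonadjacent vertices of $H$. For every clique $K$, the graph $H-K$ is connected, and each vertex of $P-K$ is joined in $P-K$ to an end of $P$. So $G[H\cup P]$ has no clique-cut, contrary to the maximality of $H$.

Thus $N(F)$ is a clique-cut, and it contains a minimal cut $S'$. Since $w\in N(F)\cap D$ and $D$ is sparse, $N(F)$ misses one of $u,v$, say $u$. Let $D'$ be the component of $G-S'$ containing $u$. It contains $H-S'$, $S-S'$, and all components of $G-S$ other than $D$. So every other component of $G-S'$ lies in $D-H$, and is not sparse by the choice of $D$. By Claim \ref{clm-2}, $D'$ is sparse. Hence $S'$ is not contained in one bag, for a vertex of the next bag would lie in $D'$ and be adjacent to all of $S'$.

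Take $x,y\in S'$ in different bags, and a transversal $C$ through them. Then $C$ meets $S$ and $S'$ in the distinct edges $uv$ and $xy$, respectively. Take an ear on $uv$ in a component of $G-S$ other than $D$, and an ear on $xy$ in a component of $G-S'$ other than $D'$. The first ear lies in $D'$, so the ears are disjoint and no edge joins them. Together with $C$ they contradict (B).
\end{proof}

By Claim \ref{clm-3}, two vertices in one bag would be adjacent twins of $G$. So $H$ is an odd hole, and by the same claim it is pendant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
$(1)\Rightarrow(2)$: By Lemma \ref{lem-dcc}, $G$ satisfies (B). By Lemmas \ref{lem-basic} and \ref{lem-block}, each expanded block $H$ is complete or a blow-up of an odd hole. If $K$ is a root clique of $H$, then $H-K$ is connected, so some component $E$ of $G-K$ with $N(E)=K$ avoids $H$. This $E$ is a component of $G-H$. Two root cliques would give two different such components, and hence ears on two edges of a transversal, contrary to (B).

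$(2)\Rightarrow(3)$: A connected induced subgraph with no clique-cut lies in an expanded block. If that block is a blow-up of an odd hole, then the subgraph either meets every bag, or is a blow-up of a path and so, having no clique-cut, is complete. Thus $G$ satisfies (A) and (B). We show by induction that every connected graph with these properties is constructible.

This is clear for $K_1$. If $G$ has a cut-vertex or adjacent twins, it arises from smaller connected induced subgraphs by a vertex sum or a duplication. Otherwise Lemma \ref{lem-reduce} gives an odd hole $C$ with an edge $uv$ such that all vertices of $C-\{u,v\}$ have degree $2$. Contract three consecutive ones to a vertex $t$, turning $G$ and $C$ into $G^-$ and $C^-$. Then $G$ arises from $G^-$ by tripling $t$, so it suffices to check (A) and (B) for $G^-$.

An induced double chorded cycle of $G^-$ would give one of $G$, after tripling $t$ if $t$ lies on it. So (B) holds. A connected induced subgraph of $G^-$ with no clique-cut either avoids $C^--\{u,v\}$ or lies in $C^-$. In the first case it is an induced subgraph of $G$, and in the second it is $K_1$, $K_2$ or the odd cycle $C^-$. So (A) holds.

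$(3)\Rightarrow(1)$: Carry out the construction of $G$ on pairs, using a new colour at every duplication, and apply Lemma \ref{lem-op}.
\end{proof}

\section{Constructing all infeasible pairs}

Lemma \ref{lem-reduce} also determines the lists on which Ben wins. The following is \cite[Theorem 2]{GJZZZ}.

\begin{theorem}\label{thm-pairs}
The infeasible pairs are exactly the constructible pairs.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-op} and induction, it suffices to show that an infeasible pair $(G,L)$ with $G\ne K_1$ arises from smaller infeasible pairs by one operation. Let $B$ be a block of $G$ containing at most one cut-vertex of $G$, and let $(B,L_1)$ result from a reduction to $B$. By Lemmas \ref{lem-basic}, \ref{lem-dcc} and \ref{lem-block}, $B$ satisfies (A) and (B). By Lemma \ref{lem-reduce}, there is a set $T$ consisting either of two adjacent twins of $B$, or of three consecutive vertices of an odd hole $C$ of $B$, each of degree $2$ in $B$. By Corollary \ref{cor-equal}, $L_1$ gives all vertices of $T$ the same list $A$. Also $L_1$ agrees with $L$ on $B$, except at a cut-vertex of $G$.

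\medskip\noindent
{\bf Case 1} $T$ contains no cut-vertex of $G$.

If $T=\{x,y\}$, then $x,y$ are adjacent twins of $G$ with equal lists. A reduction $\phi$ to $G-y$ removes $\phi(y)$ from the list of every neighbour of $y$. So $(G,L)$ arises from $(G-y,L^\phi)$ by duplicating $x$.

If $T$ is a path $t_1t_2t_3$, then $(G,L)$ arises from a pair $(G^-,L^-)$ by tripling a vertex $t$. Assume Ann has a winning strategy on $(G^-,L^-)$, and let her follow it on $G$. When it calls for $t$, she selects $t_1,t_2,t_3$ in this order if the neighbour of $t_1$ outside $T$ has a colour from $A$, and in the reverse order otherwise. Some colour is available at $t$, so in both cases the first vertex selected has the same available colours as $t$. If Ben gives it $c$, he must give the other colour to $t_2$ and $c$ to the third vertex. Ann takes $c$ as his answer at $t$ and goes on to win, a contradiction. So $(G^-,L^-)$ is infeasible.

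\medskip\noindent
{\bf Case 2} $T$ contains a cut-vertex $z$ of $G$.

Let $G_2=G-(B-z)$. It suffices to find a reduction $\phi$ to $G_2$ with $\phi(N_B(z))=A$, for then $(G,L)$ is the vertex sum of $(B,L_1)$ and $(G_2,L^\phi)$.

If $T=\{x,z\}$, use an admissible ordering that ends with $x$. Each vertex of $N_B(z)$ is $x$ or a neighbour of $x$, so by Lemma \ref{lem-basic}(b) its colour lies in $L(x)=A$. By tightness $z$ loses $d_B(z)=|A|$ colours, so $\phi(N_B(z))=A$.

If $|T|=3$, reduce first to $G_2\cup C$ and then to $G_2$. After the first step the vertices of $C-z$ have equal lists by Corollary \ref{cor-equal}. This list is $A$, since the lists on $T-\{z\}$ have not changed. The path $C-z$ has an even number of vertices, so its ends, which form $N_B(z)$, receive both colours of $A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BPV}
V. Boncompagni, I. Penev and K. Vu\v{s}kovi\'c, Clique-cutsets beyond chordal graphs, {\em J. Graph Theory} 91 (2019), 192--246. arXiv:1707.03252.

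\bibitem{Borodin}
O. V. Borodin, Criterion of chromaticity of a degree prescription (in Russian), {\em Abstracts of the IV All-Union Conference on Theoretical Cybernetics}, Novosibirsk, 1977, 127--128.

\bibitem{CCKV}
M. Conforti, G. Cornu\'ejols, A. Kapoor and K. Vu\v{s}kovi\'c, Universally signable graphs, {\em Combinatorica} 17 (1997), 67--77.

\bibitem{Dirac}
G. A. Dirac, On rigid circuit graphs, {\em Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{ERT}
P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, {\em Congr. Numer.} 26 (1980), 125--157.

\bibitem{Grzesik}
A. Grzesik, Indicated coloring of graphs, {\em Discrete Math.} 312 (2012), 3467--3472.

\bibitem{GJZZZ}
Y. Gu, Y. Jiang, H. Zhou, J. Zhu and X. Zhu, Indicated list colouring game on graphs, arXiv:2502.16073, 2025.

\end{thebibliography}

\end{document}
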